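\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}
\newcommand{\cR}{\mathcal{R}}

\title{Local and average degree conditions for independent transversals in bipartite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cambie, Haxell, Kang and Wdowinski proved that part sizes $k_A,k_B$ and maximum degrees $D_A,D_B$ on the two sides of a bipartite cover force an independent transversal precisely when $D_A/k_B+D_B/k_A\le1$. We show that this inequality need only hold edge by edge, even if the cover is not bipartite. We also show that, in a bipartite cover, one of the two maximum degrees may be replaced by a bound on the average degree of each part. More generally, we determine which part sizes, maximum degrees and average degrees on the two sides force an independent transversal, for all values of the six parameters and up to an additive $1$ in the average degrees. When the maximum degrees are unrestricted we find the exact threshold, closing the gap between bounds of Wanless and Wood and of Groenland, Kaiser, Treffers and Wales.
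\end{abstract}

\section{Introduction}

What must one know about the degrees in a vertex-partitioned graph to be sure that it has an independent transversal? If the partition refines a bipartition, and all one knows is the maximum degree on each side, then the answer is a single inequality. We show that this inequality remains sufficient under much weaker hypotheses, and we work out how it changes when average degrees are known as well.

We use the terminology of~\cite{CHKW,CaKa}. All graphs are finite and simple. A graph $H$ is a \emph{cover} of a graph $G$ with respect to $L$ if the \emph{parts} $L(v)$, $v\in V(G)$, partition $V(H)$ and every edge of $H$ runs between $L(u)$ and $L(v)$ for some $uv\in E(G)$. An \emph{independent transversal (IT)} is an independent set of $H$ with exactly one vertex in each part. If $G$ has a bipartition $A_G\cup B_G$, then $H$ is a \emph{bipartite-cover}. Its parts are then \emph{$A$-parts} and \emph{$B$-parts}, and their unions are denoted by $A_H$ and $B_H$. We never restrict $G$ further, so we usually omit it. For $x\in V(H)$, we write $\deg(x)$ for the degree of $x$ in $H$ and $k(x)$ for the size of the part containing $x$.

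Haxell~\cite{Hax} proved that a cover of maximum degree $D$ has an IT if its parts have size at least $2D$, and Szab\'o and Tardos~\cite{SzTa} proved that $2D-1$ is not enough. Our starting point is the bipartite refinement of these two results.

\begin{thm}[Cambie, Haxell, Kang and Wdowinski~\cite{CHKW}]\label{thm:CHKW}
Let $k_A,k_B,D_A,D_B$ be positive integers. Consider the bipartite-covers whose $A$-parts have size at least $k_A$, whose $B$-parts have size at least $k_B$, and whose degrees are at most $D_A$ in $A_H$ and at most $D_B$ in $B_H$. All of these have an IT if and only if
\[
\frac{D_A}{k_B}+\frac{D_B}{k_A}\le 1.
\]
\end{thm}

\noindent
Our first result is that neither the bipartition nor the uniformity of the parameters is needed.

\begin{thm}\label{thm:local}
Let $H$ be any cover with nonempty parts. If every edge $xy$ of $H$ satisfies
\[
\frac{\deg(x)}{k(y)}+\frac{\deg(y)}{k(x)}\le 1,
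\]
then $H$ has an IT.
\end{thm}

\noindent
It matters that each degree is compared with the part size at the \emph{other} end of the edge. Aharoni, Berger and Jo\'o~\cite{ABJ} observed that no condition of the form $k(x)\ge C\deg(x)$ for all $x$ forces an IT. Theorem~\ref{thm:local} also gives the precise condition when there are any number of kinds of part. Indeed, suppose that parts of kind $i$ have size at least $k_i$ and maximum degree at most $D_i$, and that only certain pairs of kinds (equal or distinct) may be joined by edges. Then an IT is guaranteed if and only if $D_i/k_j+D_j/k_i\le1$ for each such pair $i,j$, with necessity coming from Theorem~\ref{thm:CHKW}.

Next we allow the degrees within a part to be uneven. The \emph{average degree} of a part $U$ is $\sum_{x\in U}\deg(x)/|U|$.

\begin{prob}\label{prob:main}
Let $k_A,k_B,D_A,D_B$ be positive integers, and let $d_A\le D_A$ and $d_B\le D_B$ be positive reals. Suppose that in a bipartite-cover $H$ every $A$-part has size at least $k_A$, maximum degree at most $D_A$ and average degree at most $d_A$, and that the same holds for the $B$-parts with $k_B,D_B,d_B$. For which values of the six parameters must $H$ have an IT?
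\end{prob}

\noindent
Our main result is the following answer. Put $D_A^*=\min\{D_A,k_B\}$ and $D_B^*=\min\{D_B,k_A\}$.

\begin{thm}\label{thm:main}
A bipartite-cover as in Problem~\ref{prob:main} has an IT provided that
\begin{equation}\label{c1}
\frac{D_A^*}{d_A}\left(1-\frac{D_B^*}{k_A}\right)+\frac{D_B^*}{d_B}\left(1-\frac{D_A^*}{k_B}\right)\ge 1
\end{equation}
or
\begin{equation}\label{c2}
\sqrt{\frac{d_A}{k_B}}+\sqrt{\frac{d_B}{k_A}}\le 1.
\end{equation}
\end{thm}

Up to an additive $1$ in the average degrees, these two conditions cover every case in which an IT is guaranteed.

\begin{thm}\label{thm:sharp}
Let the parameters be as in Problem~\ref{prob:main}, and suppose that both~\eqref{c1} and~\eqref{c2} fail. Then there is a bipartite-cover with no IT in which every $A$-part has size $k_A$, maximum degree at most $D_A$ and average degree at most $d_A+1$, and every $B$-part has size $k_B$, maximum degree at most $D_B$ and average degree at most $d_B+1$.
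\end{thm}

\noindent
No parameter is assumed to be large, and the constant $1$ cannot be lowered. To see the latter, take $d_B=D_B=k_A$. Then both conditions fail for every $d_A>0$. However, a part of average degree less than $1$ contains an isolated vertex, and if all $A$-parts do so then there is an IT.

If $d_A=D_A$ and $d_B=D_B$, then~\eqref{c1} is equivalent to $D_A/k_B+D_B/k_A\le1$, and~\eqref{c2} implies~\eqref{c1}. The bounds on average degrees in Theorem~\ref{thm:sharp} are then redundant. So Theorems~\ref{thm:main} and~\ref{thm:sharp} contain both directions of Theorem~\ref{thm:CHKW}, with no loss. Taking instead $d_B=D_B$ and $D_A\ge k_B$ in~\eqref{c1}, we find that one of the two maximum degree bounds in Theorem~\ref{thm:CHKW} is only needed on average.

\begin{cor}\label{cor:oneside}
Let $H$ be a bipartite-cover whose $A$-parts have size at least $k_A$ and average degree at most $d_A>0$, and whose $B$-parts have size at least $k_B$ and maximum degree at most $D_B$. If $d_A/k_B+D_B/k_A\le1$, then $H$ has an IT.
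\end{cor}

The symmetric case, with parameters $k,D,d$ on both sides, connects our results to earlier work on general covers. Here~\eqref{c2} reads $d\le k/4$. Wanless and Wood~\cite{WaWo} (see also Kang and Kelly~\cite{KaKe}) proved this sufficient, and Groenland, Kaiser, Treffers and Wales~\cite{GKTW} proved that $(1/4+\varepsilon)k$ is insufficient for large $k$. Condition~\eqref{c1} reads $d\le 2D(1-D/k)$. Haxell and Wdowinski~\cite{HW1} proved this sufficient, and showed that the two conditions together are asymptotically best possible for fixed ratios $D/k$ and $d/k$. Theorems~\ref{thm:main} and~\ref{thm:sharp} thus extend both~\cite{CHKW} and the bipartite case of~\cite{HW1}. Even in the symmetric case, Theorem~\ref{thm:sharp} improves the construction of~\cite{HW1}: it respects a bipartition, and its error is $1$ rather than $\varepsilon k$.

In the other extreme case of Problem~\ref{prob:main}, where the maximum degrees are unrestricted, we can remove the error altogether.

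\begin{thm}\label{thm:exact}
Let $k_A,k_B,e_A,e_B$ be positive integers. Consider the bipartite-covers in which every $A$-part has size $k_A$ and meets at most $e_A$ edges, and every $B$-part has size $k_B$ and meets at most $e_B$ edges. All of these have an IT if and only if there are integers $s,t\ge0$ with
\begin{equation}\label{c3}
e_A+st<k_A(s+1)\qquad\text{and}\qquad e_B+st<k_B(t+1).
\end{equation}
\end{thm}

\begin{cor}\label{cor:exact}
Any cover, bipartite or not, in which every part has size $k$ and meets at most $\lfloor k^2/4\rfloor+k-1$ edges has an IT. For every $k\ge1$, this fails for some bipartite-cover if one more edge per part is allowed.
\end{cor}

All of these results concern covers with arbitrary structure between the parts. If each vertex has only few neighbours in any one part, then smaller parts suffice and the methods are probabilistic; see~\cite{CaKa,GlSu,KaKe} and, for an edge-by-edge condition in that setting,~\cite{Zha}.

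We end the introduction with what we leave open. Between the two extreme cases, we do not locate the threshold of Problem~\ref{prob:main} within the unit window left by Theorems~\ref{thm:main} and~\ref{thm:sharp}. One may also ask for more.

\begin{prob}
Prescribe one degree sequence for all $A$-parts and one for all $B$-parts. Which pairs of sequences force an IT?
\end{prob}

\noindent
Theorem~\ref{thm:weights} below gives a sufficient condition. We have no matching construction, because ours relies on the freedom to choose the degrees within a part.

\section{Sufficient conditions}\label{sec:suff}

All of our existence results come from the following statement. For a function $w$ on vertices, we write $w(U)=\sum_{x\in U}w(x)$.

\begin{thm}\label{thm:weights}
Let $H$ be a cover and let $w:V(H)\to\mathbb{R}_{\ge0}$. Suppose that $w(U)\ge1$ for every part $U$, and that
\begin{equation}\label{edge}
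\deg(x)\,w(y)+\deg(y)\,w(x)\le1
\end{equation}
for every edge $xy$ with $w(x),w(y)>0$. Then $H$ has an IT.
\end{thm}

We use two standard topological results. For a graph $J$, let $\eta(J)$ be the largest $r$ (possibly $\infty$) such that the reduced rational homology of the complex of independent sets of $J$ vanishes in all dimensions up to $r-2$. Always $\eta(J)\ge0$. If $J$ has an isolated vertex, then the complex is a cone and $\eta(J)=\infty$. The first result is the topological Hall theorem, which is implicit in work of Aharoni and Haxell~\cite{AhHa}.

\begin{thm}[see Meshulam~\cite{Me1,Me2}]\label{thm:hall}
Let $H$ be a cover such that, for every $r$, the subgraph $J$ induced by any $r$ parts satisfies $\eta(J)\ge r$. Then $H$ has an IT.
\end{thm}

\begin{thm}[Meshulam~\cite{Me2}]\label{thm:mesh}
Let $e=xy$ be an edge of a graph $J$, and let $J'$ be obtained from $J$ by deleting the vertices of $N(x)\cup N(y)$. Then $\eta(J)\ge\min\{\eta(J-e),\eta(J')+1\}$.
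\end{thm}

The domination argument of~\cite{CHKW} would need $w(N(x)\cup N(y))\le1$ for \emph{every} edge $xy$, which does not follow from~\eqref{edge}. Theorem~\ref{thm:mesh} lets us choose the edge, a freedom also used in~\cite{HW1}. The point of the next lemma is that~\eqref{edge} always supplies \emph{one} good edge.

\begin{lem}\label{lem:eta}
Let $J$ be a graph and let $w:V(J)\to\mathbb{R}_{\ge0}$ satisfy $\deg_J(x)w(y)+\deg_J(y)w(x)\le1$ for every edge $xy$. Then $\eta(J)\ge w(V(J))$.
\end{lem}

\begin{proof}
The hypothesis is inherited by subgraphs, so we use induction on the number of edges. The conclusion is clear if $J$ has no vertices or has an isolated vertex, and this includes the base case. Otherwise, let $x$ be a vertex of maximum weight, and let $y$ have maximum weight among the neighbours of $x$. Every neighbour of $x$ has weight at most $w(y)$, and every neighbour of $y$ has weight at most $w(x)$. Hence
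\[
w(N(x)\cup N(y))\le\deg_J(x)\,w(y)+\deg_J(y)\,w(x)\le1.
\]
In the notation of Theorem~\ref{thm:mesh}, induction gives $\eta(J-e)\ge w(V(J))$ and $\eta(J')\ge w(V(J))-1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Delete the vertices of weight zero, which raises no degree and changes the weight of no part. By Lemma~\ref{lem:eta}, the subgraph $J$ induced by any $r$ parts now satisfies $\eta(J)\ge w(V(J))\ge r$. Apply Theorem~\ref{thm:hall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Theorem~\ref{thm:weights} with $w(x)=1/k(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find reals $s,t>0$ and $\theta_A,\theta_B\ge0$ such that
\begin{enumerate}[(a)]
\item $\theta_Ad_A/s+t/k_A\le1$ and $\theta_Bd_B/t+s/k_B\le1$;
\item $\theta_A+\theta_B\ge1$;
\item $\theta_A=1$ or $D_A\le s$, and likewise $\theta_B=1$ or $D_B\le t$.
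\end{enumerate}
If~\eqref{c2} holds, take $\theta_A=\theta_B=1$, $s=\sqrt{d_Ak_B}$ and $t=\sqrt{d_Bk_A}$. Both inequalities in~(a) are then~\eqref{c2}.

If~\eqref{c1} holds, take $s=D_A^*$ and $t=D_B^*$. The two summands in~\eqref{c1} are nonnegative, so we can choose $\theta_A,\theta_B\ge0$ with $\theta_A+\theta_B=1$, where $\theta_A$ is at most the first summand and $\theta_B$ is at most the second. This gives~(a) and~(b). If $D_A>s$, then $s=k_B$ and the second summand vanishes, so $\theta_A=1$. Together with the symmetric argument, this gives~(c).

Now write $z_+=\max\{z,0\}$, and for $x\in A_H$ and $y\in B_H$ set
\[
w(x)=\frac1t\left(1-\frac{\theta_A\deg(x)}{s}\right)_+,\qquad
w(y)=\frac1s\left(1-\frac{\theta_B\deg(y)}{t}\right)_+.
\]
By~(a), every $A$-part $U$ satisfies
\[
w(U)\ge\frac{|U|}{t}\left(1-\frac{\theta_Ad_A}{s}\right)\ge\frac{|U|}{k_A}\ge1,
\]
and the $B$-parts are treated in the same way. Let $xy$ be an edge with $x\in A_H$ and $w(x),w(y)>0$. Put $p=\deg(x)/s$ and $q=\deg(y)/t$. By~(c) we have $p,q\le1$, so by~(b)
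\[
\deg(x)\,w(y)+\deg(y)\,w(x)=p+q-(\theta_A+\theta_B)pq\le1-(1-p)(1-q)\le1.
\]
Thus Theorem~\ref{thm:weights} applies.
\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

In this section parts are allowed to be empty. In particular, the cover consisting of a single empty part has no IT. Each step of the construction uses the following lemma. It is a variant of the joining lemma of~\cite{CHKW,HW1,HW2}.

\begin{lem}\label{lem:join}
Let $H_1$ and $H_2$ be disjoint bipartite-covers with no IT, and let $X$ and $Y$ be disjoint sets of new vertices. Distribute $X$ among the $A$-parts of one of $H_1,H_2$, distribute $Y$ among the $B$-parts of the other, and add all edges between $X$ and $Y$. The resulting bipartite-cover has no IT.
\end{lem}

\begin{proof}
An IT that avoids $X$ would contain an IT of the cover that received $X$, and similarly for $Y$. So an IT would meet both $X$ and $Y$, and could not be independent.
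\end{proof}

Fix parameters as in Theorem~\ref{thm:sharp}. We begin with a reduction.

\begin{obs}\label{obs}
We may assume that $d_A\le D_A\le k_B$ and $d_B\le D_B\le k_A$.
\end{obs}

\begin{proof}
Lowering $D_A$, $D_B$, $d_A$ or $d_B$ only strengthens the conclusion of Theorem~\ref{thm:sharp}. Replacing $D_A,D_B$ by $D_A^*,D_B^*$ does not affect~\eqref{c1} or~\eqref{c2}. If afterwards $d_A>D_A$, then $D_A=k_B$, and we lower $d_A$ to $k_B$. Then~\eqref{c2} fails because $d_B>0$, and the left side of~\eqref{c1} equals $1-D_B/k_A<1$. We treat $d_B$ in the same way.
\end{proof}

Set $e_A=k_A(d_A+1)$ and $e_B=k_B(d_B+1)$. We shall fill the parts gradually, always keeping some degree in reserve for the vertices that are still missing. An \emph{$(s,t)$-frame} is a bipartite-cover with no IT, with degrees at most $D_A$ in $A_H$ and at most $D_B$ in $B_H$, in which every $A$-part $U$ and every $B$-part $W$ satisfy
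\begin{align*}
|U|&\le k_A, & \sum_{x\in U}\deg(x)+s\,(k_A-|U|)&\le e_A,\\
|W|&\le k_B, & \sum_{y\in W}\deg(y)+t\,(k_B-|W|)&\le e_B.
\end{align*}
We say that $U$ has $k_A-|U|$ \emph{vacancies} and $W$ has $k_B-|W|$. Placing a new vertex of degree at most $s$ in a vacancy of $U$ preserves the inequalities for $U$, and likewise for $t$ and $W$. As in~\cite{CHKW}, the \emph{$A$-deficit} is the total number of vacancies in $A$-parts, and the \emph{$B$-deficit} is defined similarly. A \emph{frame} is a $(D_A,D_B)$-frame.

A frame with both deficits zero is a cover as required by Theorem~\ref{thm:sharp}. We obtain one in three phases.
\begin{enumerate}[I.]
\item Using the failure of~\eqref{c2}, construct some frame.
\item Using the failure of~\eqref{c1}, make the $A$-deficit less than $D_B$ and the $B$-deficit less than $D_A$.
\item Combine copies of such frames to make both deficits zero.
\end{enumerate}

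\paragraph{Phase I.}
We raise the reserved degree by repeatedly attaching stars, an idea that goes back to~\cite{GKTW}. For use in Section~\ref{sec:exact}, we allow arbitrary values of $e_A$ and $e_B$ in the next lemma.

\begin{lem}\label{lem:seed}
Let $1\le D_A\le k_B$ and $1\le D_B\le k_A$ be integers, and let $e_A,e_B$ be reals such that no integers $s,t\ge0$ satisfy~\eqref{c3}. Then $e_A\ge k_A$ and $e_B\ge k_B$, and there is a frame in which one of the two deficits is zero.
\end{lem}

\begin{proof}
If $e_A<k_A$, then~\eqref{c3} holds with $s=0$ and $t$ large. So $e_A\ge k_A$, and similarly $e_B\ge k_B$.

Let $s$ be the largest integer in $[1,D_A]$ for which there is an $(s,D_B)$-frame with $B$-deficit zero. Such an integer exists, since a single empty $A$-part is a $(1,D_B)$-frame. Symmetrically, let $t$ be the largest integer in $[1,D_B]$ for which there is a $(D_A,t)$-frame with $A$-deficit zero. We are done if $s=D_A$ or $t=D_B$, so suppose that $s<D_A$ and $t<D_B$.

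Take an $(s,D_B)$-frame with $B$-deficit zero. Fill each of its vacancies in turn with a new vertex, joined to $s$ further new vertices that form a new $B$-part. Each such step is an application of Lemma~\ref{lem:join} in which the second cover is a single empty $B$-part. The result has no IT, obeys the maximum degree bounds and has $A$-deficit zero. All of its old parts are full and have degree sum at most $e_A$ or $e_B$, as appropriate. By the choice of $t$, it is not a $(D_A,t+1)$-frame, and the reason must lie in the new parts. Each of these consists of $s<k_B$ vertices of degree $1$, so
\[
e_B<s+(t+1)(k_B-s)=k_B(t+1)-st.
\]
By symmetry, $e_A<k_A(s+1)-st$. Hence $s$ and $t$ satisfy~\eqref{c3}, a contradiction.
\end{proof}

Let us check that the lemma applies with $e_A=k_A(d_A+1)$ and $e_B=k_B(d_B+1)$. If $s,t\ge0$ satisfy~\eqref{c3}, then $0<k_Ad_A<s(k_A-t)$ and $0<k_Bd_B<t(k_B-s)$. Hence $\sigma=s/k_B$ and $\tau=t/k_A$ lie in $(0,1)$, and
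\[
\sqrt{\frac{d_A}{k_B}}+\sqrt{\frac{d_B}{k_A}}<\sqrt{\sigma(1-\tau)}+\sqrt{\tau(1-\sigma)}\le\frac{\sigma+1-\tau}{2}+\frac{\tau+1-\sigma}{2}=1.
\]
This contradicts the failure of~\eqref{c2}. Therefore a frame exists.

\paragraph{Phase II.}
Define the integers
\[
a=k_A-D_B,\qquad b=k_B-D_A,\qquad
Q=\left\lceil\frac{k_Ad_A-aD_A}{D_B}\right\rceil,\qquad
P=\left\lceil\frac{k_Bd_B-bD_B}{D_A}\right\rceil.
\]
By Observation~\ref{obs} we have $a,b\ge0$.

\begin{lem}\label{lem:PQ}
We have $1\le Q\le D_A$, $1\le P\le D_B$ and $PQ>ab$. Moreover, $D_BQ+aD_A\le e_A$ and $D_AP+bD_B\le e_B$.
\end{lem}

\begin{proof}
Put $u=aD_A/(k_Ad_A)$ and $v=bD_B/(k_Bd_B)$. These are the two summands in~\eqref{c1}, so $u,v\ge0$ and $u+v<1$. From $u,v<1$ we get $P,Q\ge1$. Since $(1-u)(1-v)>uv$, we also get
\[
PQ\ge(1-u)(1-v)\,\frac{k_Ad_A\,k_Bd_B}{D_AD_B}>uv\,\frac{k_Ad_A\,k_Bd_B}{D_AD_B}=ab.
\]
As $d_A\le D_A$, we have $k_Ad_A-aD_A\le(k_A-a)D_A=D_BD_A$, whence $Q\le D_A$. Finally, $D_BQ+aD_A\le k_Ad_A+D_B\le e_A$. The remaining two inequalities are symmetric.
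\end{proof}

Let $\cR$ be the set of pairs $(m,n)$ of nonnegative integers such that some frame has $A$-deficit at most $m$ and $B$-deficit at most $n$. This set is closed under increasing either coordinate, and by Phase~I it is nonempty. Our goal is to show that $(0,0)\in\cR$.

\begin{lem}\label{lem:rules}
The following hold for all nonnegative integers $m,n,m',n'$.
\begin{enumerate}[(a)]
\item If $(m,n+Q)\in\cR$, then $(m+a,n)\in\cR$.
\item If $(m+P,n)\in\cR$, then $(m,n+b)\in\cR$.
\item If $(m+D_B,n)\in\cR$ and $(m',n'+D_A)\in\cR$, then $(m+m',n+n')\in\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(a), let $H_1$ be a frame witnessing $(m,n+Q)\in\cR$, and let $H_2$ be a single empty $A$-part. Apply Lemma~\ref{lem:join} with a set $X$ of $D_B$ vertices placed in $H_2$, and a set $Y$ filling $Q$ vacancies in the $B$-parts of $H_1$ (or all of them, if there are fewer). The vertices of $Y$ have degree $D_B$, which is the amount reserved for them. The new $A$-part has $a$ vacancies and $D_B$ vertices of degree at most $Q\le D_A$. By Lemma~\ref{lem:PQ} the result is a frame, and it witnesses $(m+a,n)\in\cR$. Statement~(b) is symmetric.

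For~(c), take disjoint frames $H_1$ and $H_2$ witnessing the two hypotheses. Apply Lemma~\ref{lem:join} with $X$ filling $D_B$ vacancies in the $A$-parts of $H_1$ and $Y$ filling $D_A$ vacancies in the $B$-parts of $H_2$ (in each case, all of them if there are fewer). The vertices of $X$ have degree at most $D_A$, and those of $Y$ have degree at most $D_B$. So the result is a frame, and its deficits are at most $m+m'$ and $n+n'$.
\end{proof}

Choose $(m,n)\in\cR$ to minimise $(Q+b)m+(P+a)n$. If $n\ge Q$, then Lemma~\ref{lem:rules}(a) changes this quantity by $(Q+b)a-(P+a)Q=ab-PQ<0$, which is impossible. Similarly, Lemma~\ref{lem:rules}(b) rules out $m\ge P$. Hence
\begin{equation}\label{small}
(P-1,Q-1)\in\cR,\qquad\text{and so}\qquad(D_B-1,D_A-1)\in\cR.
\end{equation}

\paragraph{Phase III.}
As in the last two phases of the construction in~\cite{CHKW}, we finish by stringing copies together. By~\eqref{small} we have $(P,Q)\in\cR$, so Lemma~\ref{lem:rules}(b) shows that $(0,n)\in\cR$ for some $n$. If $n>D_A$, then Lemma~\ref{lem:rules}(c), applied to the pairs $(D_B,D_A-1)$ and $(0,n)$, gives $(0,n-1)\in\cR$. Repeating this step, we find that $(0,D_A)\in\cR$. By symmetry, $(D_B,0)\in\cR$. One more application of Lemma~\ref{lem:rules}(c), to $(D_B,0)$ and $(0,D_A)$, gives $(0,0)\in\cR$. This proves Theorem~\ref{thm:sharp}.\hfill$\blacksquare$

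\section{The exact condition for unrestricted maximum degree}\label{sec:exact}

Here we use the fact that both ends of an edge have degree at least $1$. This allows weights that match Lemma~\ref{lem:seed} exactly.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose first that the integers $s,t\ge0$ satisfy~\eqref{c3}. For $x\in A_H$ and $y\in B_H$, set
\[
w(x)=\frac{(s+1-\deg(x))_+}{st+1},\qquad w(y)=\frac{(t+1-\deg(y))_+}{st+1}.
\]
Over an $A$-part, the numerators sum to at least $k_A(s+1)-e_A\ge st+1$. So every $A$-part has weight at least $1$, and similarly so does every $B$-part. Let $xy$ be an edge with $x\in A_H$ and $w(x),w(y)>0$, and put $p=\deg(x)$ and $q=\deg(y)$. Then $1\le p\le s$ and $1\le q\le t$, so
\[
st+1-p(t+1-q)-q(s+1-p)=(s-p)(t-q)+(p-1)(q-1)\ge0.
\]
This is~\eqref{edge}, and Theorem~\ref{thm:weights} gives an IT.

Conversely, suppose that no such $s,t$ exist. Apply Lemma~\ref{lem:seed} with $D_A=k_B$ and $D_B=k_A$. By symmetry, we may assume that the resulting frame has $B$-deficit zero. Fill each of its vacancies with a new vertex, joined to all $k_B$ vertices of a new $B$-part. By Lemma~\ref{lem:join}, the result has no IT. Each vertex added to an $A$-part has exactly the degree $k_B$ reserved for it, and each new $B$-part meets $k_B\le e_B$ edges. So all parts have the required size and meet at most the allowed number of edges.
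\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $k_A=k_B=k$. For $e_A=e_B=\lfloor k^2/4\rfloor+k-1$, condition~\eqref{c3} holds with $s=t=\lfloor k/2\rfloor$. The weights in the previous proof are then the same function of the degree on both sides. Since Theorem~\ref{thm:weights} needs no bipartition, that argument applies to every cover.

Now let $e_A=e_B=e=\lfloor k^2/4\rfloor+k$, and suppose that~\eqref{c3} holds, where by symmetry $s\le t$. Then $e<k+s(k-t)\le k+s(k-s)\le e$, a contradiction. Theorem~\ref{thm:exact} therefore provides a bipartite-cover with no IT.
\end{proof}

\end{document}
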